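\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the central limit theorems for neutral genetic diversity under short range and long range dispersal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spatial $\Lambda$-Fleming-Viot process with mutations models the neutral genetic composition of a population living in $\R^d$.
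Forien obtained functional central limit theorems for this process at high population density, for short range and for long range dispersal, and derived from them two Wright-Mal\'ecot formulas for the probability of identity.
We give a short proof of these results, based on one variance identity and using no theory of martingale measures.
We keep the original hypotheses, except for short range dispersal in dimension two.
There we add the condition that the density dominates the logarithm of the spatial scale, and we show that the conclusions are false whenever this condition fails.
\end{abstract}

\section*{Introduction}

\paragraph*{Isolation by distance}

When offspring settle near their parents, the chance that two individuals carry the same allele decays with their distance $x$.
In the plane, the classical approximation of this chance, due to Wright \cite{wright} and Mal\'ecot \cite{malecot}, reads
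\begin{equation}\label{classical}
\frac{K_0(\sqrt{2\mu}\,x/\sigma)}{\mathcal N+\log\big(\sigma/(\kappa\sqrt{2\mu})\big)} .
\end{equation}
Here $\mu$ is the mutation rate, $\sigma^2$ the dispersal variance, $\mathcal N$ the neighbourhood size, $\kappa$ a local scale and $K_0$ a modified Bessel function, see \cite{BDE}.

\paragraph*{Fluctuations in a spatial continuum}

Forien \cite{F} approached this formula through the spatial $\Lambda$-Fleming-Viot process (SLFV) of Barton, Etheridge and V\'eber \cite{BEV}.
He took a neighbourhood size of order $N\to\infty$, contracted space by a factor $\delta_N\to0$, and identified the limiting fluctuations as the solution of a linear stochastic partial differential equation.
Its covariance gives the numerator of \eqref{classical} when dispersal has short range, and a different formula when dispersal is heavy-tailed.

The proof in \cite{F} develops the method of Forien and Penington \cite{FP}, and was carried over to other dispersal laws by Forien and Wiederhold \cite{FW}.
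It represents the noise as a worthy martingale measure, and adapts two theorems of Walsh \cite{walsh}, one on the tightness of stochastic convolutions and one on the convergence of stochastic integrals.
It also needs quantitative approximations of the Laplacian and the fractional Laplacian, the functional central limit theorem for martingales, and a separate study of the quadratic variation for each type of dispersal.

\paragraph*{One variance identity}

None of these tools is used below.
We write down the variance of the fluctuation field against an arbitrary bounded integrable test function, equation \eqref{variance}, and we apply it three times.
\begin{enumerate}
\item Applied to functions supported on the ball of one reproduction event, it shows that parental types are almost uniform. The quadratic variation is then almost deterministic, and It\^o's formula gives the Gaussian characteristic function.
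\item Applied to the image of a smooth function by the generator, it bounds the drift. This gives tightness and the law of large numbers.
\item Applied to cosines in the type variable, it gives the probability of identity, with an error that is uniform in time.
\end{enumerate}
The limiting coefficients are read off from the pointwise convergence of two Fourier multipliers.
Convergence of paths then follows from the criteria of Aldous and Mitoma, which \cite{F} uses as well.

\paragraph*{The planar case}

For short range dispersal in dimension two, the results of \cite{F} are stated for every sequence $\delta_N\to0$.
They cannot hold in this generality, since the logarithm in \eqref{classical} is of order $\log(1/\delta_N)$ and need not be negligible compared to $\mathcal N$.
The step which fails is in \cite[Section~3.6]{F}, where the convergence of a product of two local averages is inferred from the vague convergence of each factor.
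We prove that the central limit theorem and the Wright-Mal\'ecot formula hold in this case if and only if $\log(1/\delta_N)=o(N)$.
We therefore obtain Theorems~2.1, 2.3 and~2.4 of \cite{F} for all the parameters for which they are true.
The non-stationary variant discussed in \cite[Section~2.3]{F} is not considered here.

\paragraph*{Origin of the arguments}

The two representations in Lemma~\ref{lem:semimartingale} are those of \cite{F}; we reprove them.
Controlling local averages by testing the fluctuations against a small ball is an idea from \cite{FP}, where the short range result assumes, in our notation, that $N\delta_N^{d+2}\to\infty$.
Deducing tightness from the weak form of the equation, and replacing a quadratic variation by its mean, is the usual scheme for fluctuations of particle systems, see \cite{HS} and \cite[Chapter~11]{KL}.
We detect identical types as Wiener's lemma detects the atoms of a measure \cite[Chapter~I]{katznelson}.
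The argument for the planar case is a version of Mal\'ecot's recursion, which is discussed for instance in \cite{BDS}.

\medskip

Section~\ref{sec:model} recalls the model and Section~\ref{sec:results} contains the statements.
We prove the central limit theorems in Section~\ref{sec:clt}.
Section~\ref{sec:WM} derives the Wright-Mal\'ecot formulas and the necessity of the planar condition.
Standard facts on the limiting equation and on tightness are collected in the appendices.

\section{Definition of the model}\label{sec:model}

\subsection{State space and test functions}

A state of the population is a measurable map $\rho$ which assigns to each $x\in\R^d$ a probability measure $\rho(x,dk)$ on the type space $[0,1]$.
Maps which agree almost everywhere are identified.
We write $\la\rho,\phi\ra=\iint\phi(x,k)\rho(x,dk)dx$, and we denote by $\lambda$ the uniform state, $\lambda(x,dk)=dk$.

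For $\phi:\R^d\times[0,1]\to\R$, put
\[
\phi^*(x)=\sup_{k}|\phi(x,k)|,\qquad
\|\phi\|=\max\Big(\int\phi^*,\ \sup\phi^*\Big),\qquad
\phi^\circ=\phi-\int_0^1\phi(\cdot,k)\,dk .
\]
Let $E$ be the Banach space of Borel functions which are continuous in $k$ and satisfy $\|\phi\|<\infty$.
The letters $f,g$ always denote elements of $E$ which do not depend on $k$.
Let $\cS\subset E$ be the nuclear Fr\'echet space of smooth functions all of whose derivatives decrease rapidly in $x$, and let $\cS'$ be its dual.
As in \cite{F}, vague convergence of states is metrised by
\[
d(\rho,\rho')=\sum_{n\ge1}2^{-n}|\la\rho-\rho',\phi_n\ra| ,
\]
where $(\phi_n)$ is a separating sequence of smooth compactly supported functions which is bounded in $E$.

Let $V_r$ be the volume of a ball of radius $r$, and $b_r=V_r^{-1}\one_{B(0,r)}$.
For a ball $B=B(x,r)$, set
\[
\phi_B(k)=\int_B\phi(y,k)\,dy,\qquad
\phi^*_B=\int_B\phi^*(y)\,dy,\qquad
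\bar\rho_B(dk)=\frac1{V_r}\int_B\rho(y,dk)\,dy .
\]
Note that
\begin{equation}\label{balls}
\phi^*_B\le(V_r\wedge1)\|\phi\|,\qquad \int_{\R^d}\phi^*_{B(x,r)}\,dx\le V_r\|\phi\| .
\end{equation}
Convolutions, Fourier transforms and differential operators act on the variable $x$ only.

\subsection{The SLFV with mutations}

\begin{definition}\label{def:slfv}
Take an impact parameter $u\in(0,1]$, a mutation rate $\mu>0$, and a finite measure $\nu$ on $(0,\infty)$ with $\int r^d\nu(dr)<\infty$.
The SLFV $(\rho_t,t\ge0)$ is driven by a Poisson point process of events $(t,x,r)$ with intensity $dt\,dx\,\nu(dr)$.
At such an event, with $B=B(x,r)$, a parental type $k$ is drawn from $\bar\rho_{t-,B}$, and
\[
\rho_t(y,\cdot)=(1-u)\rho_{t-}(y,\cdot)+u\,\delta_k\qquad\text{for all }y\in B .
\]
Between the events which cover $y$, we have $\partial_t\rho_t(y,dk)=\mu\,(dk-\rho_t(y,dk))$.
\end{definition}

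This process is constructed in \cite{VW}.

\section{Main results}\label{sec:results}

\subsection{The central limit theorems}

Fix $u\in(0,1]$, $\mu>0$ and a positive sequence $\delta_N\to0$; we may assume $\delta_N\le1/2$.
Each of the two cases below specifies a measure $\nu$, an exponent $\alpha$, a sequence $\eta_N$, an operator $A$ and a bilinear form $q$.

Start from $\lambda$ the SLFV with impact parameter $u/N$, mutation rate $\delta_N^\alpha\mu/N$ and radius measure $\nu$.
Let $\rho^N_t(x,\cdot)$ be its value at time $Nt/\delta_N^\alpha$ and location $x/\delta_N$, and set
\[
Z^N_t=(N\eta_N)^{1/2}(\rho^N_t-\lambda).
\]
The law of large numbers is the statement
\begin{equation}\label{lln}
\lim_{N\to\infty}\E\Big[\sup_{t\le T}d(\rho^N_t,\lambda)\Big]=0\qquad\text{for all }T>0 .
\end{equation}
The limiting equation for the fluctuations is
\begin{equation}\label{spde}
dZ_t=AZ_t\,dt+dW_t,\qquad Z_0=0,
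\end{equation}
where $W$ is a Wiener process with $\E[\la W_s,\phi\ra\la W_t,\psi\ra]=(s\wedge t)\,Q(\phi,\psi)$ and
\begin{equation}\label{Q}
Q(\phi,\psi)=\int_0^1q\big(\phi^\circ(\cdot,k),\psi^\circ(\cdot,k)\big)\,dk .
\end{equation}
We abbreviate $Q(\phi,\phi)$ to $Q(\phi)$, and likewise for other forms.
Let $U_t=e^{tA}$.
As recalled in Appendix~\ref{app:spde}, the unique solution of \eqref{spde} is the centred Gaussian process with
\begin{equation}\label{cov}
\E[\la Z_t,\phi\ra\la Z_{t'},\psi\ra]=\int_0^{t\wedge t'}Q(U_{t-s}\phi,U_{t'-s}\psi)\,ds .
\end{equation}

\subsubsection{The fixed radius case}

Let $\nu$ be the unit mass at some $R>0$, and let $\alpha=2$, $\eta_N=\delta_N^{2-d}$ and
\[
\sigma^2=\frac{2uV_RR^2}{d+2},\qquad A=\frac{\sigma^2}2\Delta-\mu,\qquad q(f,g)=u^2V_R^2\int fg .
\]

\begin{theorem}[Central limit theorem, fixed radius case]\label{thm:fixed}
Assume that $N\eta_N\to\infty$. Then \eqref{lln} holds.
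If $d=2$, assume moreover that
\begin{equation}\label{planar}
\log(1/\delta_N)=o(N).
\end{equation}
Then, in every dimension, $Z^N$ converges in distribution in $D(\R_+,\cS')$ to the solution of \eqref{spde}.
\end{theorem}

\subsubsection{The stable case}

Let $\alpha\in(0,2\wedge d)$, $\nu(dr)=\one_{r\ge1}r^{-1-d-\alpha}dr$ and $\eta_N=1$.
The volume of $B(0,r)\cap B(z,r)$ is $V_r^2\,b_r*b_r(z)$.
Define a kernel $\Phi_\alpha$ and a constant $C_{d,\alpha}$ by
\[
\Phi_\alpha(z)=\int_0^\infty V_r\,b_r*b_r(z)\frac{dr}{r^{1+d+\alpha}},\qquad
\frac{C_{d,\alpha}}{|z|^\alpha}=\int_0^\infty V_r^2\,b_r*b_r(z)\frac{dr}{r^{1+d+\alpha}} .
\]
The operator
\[
\mathcal D_\alpha f(x)=\int\Phi_\alpha(z)\big(f(x+z)-f(x)-\one_{|z|\le1}\,z\cdot\nabla f(x)\big)dz
\]
is a multiple of the fractional Laplacian, and we take
\[
A=u\mathcal D_\alpha-\mu,\qquad q(f,g)=u^2\iint\frac{C_{d,\alpha}}{|x-y|^\alpha}f(x)g(y)\,dx\,dy .
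\]

\begin{theorem}[Central limit theorem, stable case]\label{thm:stable}
For every sequence $\delta_N\to0$, \eqref{lln} holds and $Z^N$ converges in distribution in $D(\R_+,\cS')$ to the solution of \eqref{spde}.
\end{theorem}

\subsection{The Wright-Mal\'ecot formula}

Let $f$ and $g$ be bounded probability densities on $\R^d$.
Two individuals whose locations are drawn from $f$ and $g$ have the same type at time $t$ with probability
\[
P^N_t(f,g)=\E\Big[\int f(x)g(y)\one_{k=k'}\,\rho^N_t(x,dk)\,\rho^N_t(y,dk')\,dx\,dy\Big].
\]

\begin{theorem}[Wright-Mal\'ecot formula]\label{thm:WM}
Under the hypotheses of Theorem~\ref{thm:fixed}, including \eqref{planar} if $d=2$, or those of Theorem~\ref{thm:stable},
\begin{equation}\label{WM_uniform}
\lim_{N\to\infty}\ \sup_{t\ge0}\Big|N\eta_NP^N_t(f,g)-\int_0^tq(U_sf,U_sg)\,ds\Big|=0 .
\end{equation}
Consequently
\begin{equation}\label{WM}
\lim_{t\to\infty}\lim_{N\to\infty}N\eta_NP^N_t(f,g)=\iint\mathcal F(|x-y|)f(x)g(y)\,dx\,dy .
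\end{equation}
In the fixed radius case,
\[
\mathcal F(z)=\frac{u^2V_R^2}{(2\pi\sigma^2)^{d/2}}\Big(\frac{z}{\sigma\sqrt{2\mu}}\Big)^{1-d/2}K_{1-d/2}\Big(\frac{\sqrt{2\mu}\,z}\sigma\Big),
\]
where $K_{1-d/2}$ is the modified Bessel function of the second kind.
In the stable case, $\mathcal F(z)=uF_{d,\alpha}((\mu/u)^{1/\alpha}z)$, where, with $G_t$ the kernel of $e^{t\mathcal D_\alpha}$,
\[
F_{d,\alpha}(|x-y|)=\int_0^\infty e^{-2t}\iint G_t(x-z_1)G_t(y-z_2)\frac{C_{d,\alpha}}{|z_1-z_2|^\alpha}\,dz_1\,dz_2\,dt .
\]
\end{theorem}

Condition \eqref{planar} is the only hypothesis that we have added to those of \cite{F}, and it cannot be weakened.

\begin{proposition}\label{prop:planar}
Consider the fixed radius case with $d=2$.
Suppose that $Z^N$ converges in distribution to the solution of \eqref{spde}, or that \eqref{WM} holds for one smooth compactly supported density $f=g$.
Then \eqref{planar} holds.
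\end{proposition}

For example, both conclusions are false for $\delta_N=e^{-N}$.

\section{Proof of the central limit theorems}\label{sec:clt}

We treat the two cases together.
Constants $C$ depend only on $d,u,\mu$ and $R$ or $\alpha$, unless a subscript says otherwise, and $\asymp$ denotes two-sided bounds with such constants.

\subsection{Notation and outline of the proof}

By a change of variables, $\rho^N$ is itself an SLFV.
It has impact parameter $u/N$, mutation rate $\mu$ and event intensity $N\,dt\,dx\,m_N(dr)$.
In the fixed radius case, $m_N$ is a mass $\delta_N^{-2-d}$ at $r_N=\delta_NR$.
In the stable case, $m_N(dr)=\one_{r\ge\delta_N}r^{-1-d-\alpha}dr$.

Let $\omega_N(dB)=u^2\eta_N\,dx\,m_N(dr)$, a measure on balls $B=B(x,r)$.
The counterparts of $A$ and $q$ for finite $N$ are
\[
A_N\phi=u\int V_r(b_r*b_r*\phi-\phi)\,m_N(dr)-\mu\phi,\qquad
q_N(f,g)=\int f_B\,g_B\,\omega_N(dB),
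\]
and $Q_N$ is obtained from $q_N$ as in \eqref{Q}.
Since $\int V_r\,m_N(dr)<\infty$, the operator $A_N$ is bounded on $E$, and $U^N_t=e^{tA_N}$ is $e^{-\mu t}$ times the convolution by a probability measure.
Hence
\begin{equation}\label{contraction}
(U^N_t\phi)^*\le U^N_t\phi^*,\qquad \|U^N_t\phi\|\le e^{-\mu t}\|\phi\| .
\end{equation}

Subsection~\ref{sub:coeff} compares these deterministic objects with their limits, and Subsection~\ref{sub:variance} proves the variance identity.
In Subsection~\ref{sub:local} we use this identity to replace the quadratic variation by $Q_N$.
The theorems follow in Subsection~\ref{sub:end}.

\subsection{Convergence of the coefficients}\label{sub:coeff}

Write $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)dx$ and $\beta=\hat b_1$.
The function $\beta$ is real, continuous and square integrable, it vanishes at infinity, and $|\beta|<1$ away from the origin.
Near the origin, $1-\beta(\zeta)^2\sim|\zeta|^2/(d+2)$.
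Therefore
\begin{equation}\label{beta}
1-\beta(\zeta)^2\asymp|\zeta|^2\wedge1 .
\end{equation}
By Plancherel's formula,
\begin{equation}\label{plancherel}
q_N(U^N_sf,U^N_tg)=\frac1{(2\pi)^d}\int c_N(\xi)\,e^{-(s+t)a_N(\xi)}\,\hat f(\xi)\overline{\hat g(\xi)}\,d\xi,
\end{equation}
where
\[
a_N(\xi)=\mu+u\int V_r\big(1-\beta(r\xi)^2\big)m_N(dr),\qquad
c_N(\xi)=u^2\eta_N\int V_r^2\beta(r\xi)^2\,m_N(dr).
\]

\begin{lemma}\label{lem:coeff}
\begin{enumerate}
\item[(i)] We have $q_N(f)\le q(f)\le C\|f\|^2$.
\item[(ii)] For all $s,t\ge0$, $q_N(U^N_sf,U^N_tg)\to q(U_sf,U_tg)$.
\item[(iii)] For $\phi\in\cS$, $\sup_N\|A_N\phi\|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound $q(f)\le C\|f\|^2$ is clear in the fixed radius case.
In the stable case it holds because $|z|^{-\alpha}$ is the sum of an integrable function and a bounded one.

In the fixed radius case,
\[
a_N(\xi)=\mu+uV_R\frac{1-\beta(r_N\xi)^2}{\delta_N^2}\to\mu+\frac{\sigma^2|\xi|^2}2,\qquad
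c_N(\xi)=u^2V_R^2\beta(r_N\xi)^2\to u^2V_R^2 .
\]
In the stable case, $a_N$ and $c_N$ converge from below to the same integrals taken against $r^{-1-d-\alpha}dr$ on $(0,\infty)$.
In both cases, call the limits $a$ and $c$.
By the definitions of $A$ and $q$ and Fubini's theorem, $a$ is the Fourier multiplier of $-A$, and $q(f,g)=(2\pi)^{-d}\int c\,\hat f\,\overline{\hat g}$.
Since $c_N\le c$ and $a_N\ge0$, (i) follows from \eqref{plancherel}, and so does (ii) by dominated convergence.

For (iii), note that $b_r*b_r$ is an even probability density supported in $B(0,2r)$.
Taylor's formula thus gives $\|b_r*b_r*\phi-\phi\|\le C_\phi(r^2\wedge1)$.
The integral $\int V_r(r^2\wedge1)m_N(dr)$ is at most $V_RR^2$ in the fixed radius case, and at most $V_1\int_0^\infty(r^2\wedge1)r^{-1-\alpha}dr<\infty$ in the stable case.
\end{proof}

\subsection{The variance identity}\label{sub:variance}

An event with ball $B$ and parental type $k$ changes $\la\rho,\phi\ra$ by $u/N$ times
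\[
J_B(\rho,\phi,k)=\phi_B(k)-\la\rho,\one_B\phi\ra .
\]
Since $|J_B|\le2\phi^*_B$, for every state $\rho$ we have
\begin{equation}\label{Gamma}
\Gamma_N(\rho,\phi):=\iint J_B(\rho,\phi,k)^2\,\bar\rho_B(dk)\,\omega_N(dB)\le4q_N(\phi^*)\le C\|\phi\|^2 .
\end{equation}
Let $\Pi_N$ be the point process of the times, balls and parental types $(s,B,k)$ of the events.
By Definition~\ref{def:slfv}, its compensator is $\widetilde\Pi_N=N\,ds\,dx\,m_N(dr)\,\bar\rho^N_{s-,B}(dk)$.
For a deterministic, bounded and piecewise continuous curve $s\mapsto\psi_s\in E$, define
\begin{equation}\label{M}
M^N_t(\psi)=\int_{s\le t}\chi\;d(\Pi_N-\widetilde\Pi_N),\qquad
\chi(s,B,k)=u\Big(\frac{\eta_N}N\Big)^{1/2}J_B(\rho^N_{s-},\psi_s,k).
\end{equation}
By \eqref{balls}, $\int_{s\le t}|\chi|\,d\widetilde\Pi_N$ is bounded for each $N$ and $t$.
So $M^N(\psi)$ is an absolutely convergent sum minus its compensator.
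It is a square integrable martingale of finite variation, and
\begin{equation}\label{bracket}
\la M^N(\psi)\ra_t=\int_{s\le t}\chi^2\,d\widetilde\Pi_N=\int_0^t\Gamma_N(\rho^N_s,\psi_s)\,ds,\qquad
|\chi|\le CN^{-1/2}\|\psi_s\| .
\end{equation}
The last bound holds because $\eta_N^{1/2}(V_r\wedge1)\le C$ on the support of $m_N$.

\begin{lemma}\label{lem:semimartingale}
For $\phi\in E$ and $t\ge0$,
\begin{align}
\la Z^N_t,\phi\ra&=\int_0^t\la Z^N_s,A_N\phi\ra\,ds+M^N_t(\phi),\label{weak}\\
\la Z^N_t,\phi\ra&=M^N_t(U^N_{t-\cdot}\,\phi).\label{mild}
\end{align}
\end{lemma}

\begin{proof}
Let $s\mapsto\psi_s\in E$ be continuously differentiable.
A given location $y$ is covered by finitely many events before time $t$.
We write the increment of $\int\psi_s(y,k)\rho^N_s(y,dk)$ as the integral of its derivative plus the sum of its jumps, and integrate over $y$:
\[
\la\rho^N_t,\psi_t\ra=\la\lambda,\psi_0\ra+\int_0^t\Big(\la\rho^N_s,\partial_s\psi_s\ra+\mu\la\lambda-\rho^N_s,\psi_s\ra\Big)ds+\frac uN\int_{s\le t}J_B(\rho^N_{s-},\psi_s,k)\,d\Pi_N .
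\]
By Fubini's theorem, for each $r$,
\[
\int_{\R^d}\int J_{B(x,r)}(\rho,\phi,k)\,\bar\rho_{B(x,r)}(dk)\,dx=V_r\la\rho,b_r*b_r*\phi-\phi\ra .
\]
The compensator of the sum of jumps is therefore $\int_0^t\la\rho^N_s,(A_N+\mu)\psi_s\ra ds$.
As $\la\lambda,(A_N+\mu)\psi_s\ra=0$, we get
\[
\la Z^N_t,\psi_t\ra=\int_0^t\la Z^N_s,\partial_s\psi_s+A_N\psi_s\ra\,ds+M^N_t(\psi).
\]
It remains to take $\psi_s=\phi$, and then $\psi_s=U^N_{t-s}\phi$.
\end{proof}

By \eqref{mild}, $\E\la\rho^N_t,\phi\ra=\la\lambda,\phi\ra$ for all $\phi\in E$.
Combining \eqref{mild} with \eqref{bracket} gives the announced identity,
\begin{equation}\label{variance}
\E\big[\la Z^N_t,\phi\ra^2\big]=\int_0^t\E\big[\Gamma_N(\rho^N_{t-s},U^N_s\phi)\big]\,ds .
\end{equation}
The form $q_N$ is increasing on non-negative functions.
So \eqref{Gamma}, \eqref{contraction} and Lemma~\ref{lem:coeff}(i) yield, for all $N$, $t$ and $\phi\in E$,
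\begin{equation}\label{variance_bound}
\E\big[\la Z^N_t,\phi\ra^2\big]\le4\int_0^\infty q_N(U^N_s\phi^*)\,ds\le C\|\phi\|^2 .
\end{equation}

\subsection{Convergence of the quadratic variation}\label{sub:local}

No regularity of $\phi$ in space is required in \eqref{variance_bound}.
Let $B$ be a ball of radius $r$, and let $\psi\in E$ vanish outside $B$.
Then $\psi^*$ is dominated by a translate of $(V_r\sup|\psi|)\,b_r$, and \eqref{variance_bound} gives
\begin{equation}\label{local}
\E|\la\rho^N_t-\lambda,\psi\ra|\le2V_r\sqrt{\theta_N(r)}\,\sup|\psi|,
\qquad \theta_N(r):=\frac1{N\eta_N}\int_0^\infty q_N(U^N_sb_r)\,ds .
\end{equation}

In the stable case, $\theta_N(r)\le C\|b_r\|^2/N\to0$ for each $r>0$.
In the fixed radius case, \eqref{plancherel} and the substitution $\zeta=r_N\xi$ give
\[
N\theta_N(r_N)=\frac{u^2V_R^2}{2(2\pi R)^d}\int\frac{\beta(\zeta)^4\,d\zeta}{\mu\delta_N^2+uV_R(1-\beta(\zeta)^2)} .
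\]
By \eqref{beta}, the region $|\zeta|>1$ contributes a bounded amount.
On $|\zeta|\le1$ we have $\beta\ge\cos1$, so this region contributes an amount comparable to $\int_0^1z^{d-1}(\delta_N^2+z^2)^{-1}dz$.
Hence
\begin{equation}\label{green}
N\theta_N(r_N)\asymp
\begin{cases}
1/\delta_N&\text{if }d=1,\\
\log(1/\delta_N)&\text{if }d=2,\\
1&\text{if }d\ge3 .
\end{cases}
\end{equation}
Taken together, the hypotheses of Theorem~\ref{thm:fixed} thus say exactly that $\theta_N(r_N)\to0$.

\begin{lemma}\label{lem:replacement}
Under the hypotheses of either central limit theorem, there is a sequence $\varepsilon_N\to0$ such that, for all $t\ge0$ and $\phi\in E$,
\[
\E\big|\Gamma_N(\rho^N_t,\phi)-Q_N(\phi)\big|\le\varepsilon_N\|\phi\|^2 .
\]
\end{lemma}

\begin{proof}
Neither $\Gamma_N$ nor $Q_N$ changes when $\phi$ is replaced by $\phi^\circ$, and $\|\phi^\circ\|\le2\|\phi\|$.
We may therefore assume that $\phi=\phi^\circ$.
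Write $\rho=\rho^N_t$ and
\[
\gamma_B=\la\rho,\one_B\phi\ra=\la\rho-\lambda,\one_B\phi\ra .
\]
Then $\Gamma_N(\rho,\phi)-Q_N(\phi)=\int D_B\,\omega_N(dB)$, where
\begin{align*}
D_B&=\int(\phi_B(k)-\gamma_B)^2\,\bar\rho_B(dk)-\int_0^1\phi_B(k)^2\,dk\\
&=\frac1{V_r}\la\rho-\lambda,\one_B\,\phi_B^2\ra+\gamma_B\Big(\gamma_B-2\int\phi_B\,d\bar\rho_B\Big).
\end{align*}
Both $|\phi_B|$ and $|\gamma_B|$ are at most $\phi_B^*$.
The first line gives $|D_B|\le4(\phi^*_B)^2$.
The second line and \eqref{local} give
\[
\E|D_B|\le2\sqrt{\theta_N(r)}\,\big((\phi^*_B)^2+3V_r\|\phi\|\,\phi^*_B\big).
\]
With the first bound in \eqref{balls}, we obtain
\[
\E|D_B|\le8\min\big(V_r\sqrt{\theta_N(r)},V_r,1\big)\,\|\phi\|\,\phi^*_B .
\]
We integrate over $B$ with the second bound in \eqref{balls}.
This proves the inequality with
\[
\varepsilon_N=C\eta_N\int V_r\min\big(V_r\sqrt{\theta_N(r)},V_r,1\big)\,m_N(dr).
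\]
In the fixed radius case, $\varepsilon_N\le C\sqrt{\theta_N(r_N)}\to0$.
In the stable case, $\varepsilon_N\to0$ by dominated convergence, since $V_r(V_r\wedge1)r^{-1-d-\alpha}$ is integrable for $0<\alpha<d$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:fixed} and~\ref{thm:stable}}\label{sub:end}

\paragraph*{Finite-dimensional distributions}

Fix $\phi^1,\dots,\phi^p\in\cS$ and $t_1,\dots,t_p\le T$, and set
\[
\psi_s=\sum_{l=1}^p\one_{s\le t_l}\,U^N_{t_l-s}\phi^l,\qquad X_t=M^N_t(\psi),\qquad v_N(t)=\int_0^tQ_N(\psi_s)\,ds .
\]
Then $\|\psi_s\|\le L:=\sum_l\|\phi^l\|$, and $X_T=\sum_l\la Z^N_{t_l},\phi^l\ra$ by \eqref{mild}.
Apply It\^o's formula to the finite variation process $Y_t=\exp(iX_t+v_N(t)/2)$.
With $\chi$ as in \eqref{M},
\[
\E[Y_T]-1=\E\int_{s\le T}Y_{s-}\,(e^{i\chi}-1-i\chi)\,d\widetilde\Pi_N+\frac12\,\E\int_0^TY_s\,Q_N(\psi_s)\,ds .
\]
Now $|e^{i\chi}-1-i\chi+\chi^2/2|\le|\chi|^3$ and $|Y_s|\le e^{v_N(T)/2}$.
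By \eqref{bracket}, \eqref{Gamma} and Lemma~\ref{lem:replacement},
\begin{align*}
\big|\E[e^{iX_T}]-e^{-v_N(T)/2}\big|
&\le\int_0^T\E\big|\Gamma_N(\rho^N_s,\psi_s)-Q_N(\psi_s)\big|\,ds+\E\int_{s\le T}|\chi|^3\,d\widetilde\Pi_N\\
&\le T\big(\varepsilon_NL^2+CN^{-1/2}L^3\big)\longrightarrow0 .
\end{align*}
Moreover, Lemma~\ref{lem:coeff}(i)--(ii) and bounded convergence in $(s,k)$ give
\[
v_N(T)\longrightarrow\sum_{l,l'}\int_0^{t_l\wedge t_{l'}}Q\big(U_{t_l-s}\phi^l,U_{t_{l'}-s}\phi^{l'}\big)\,ds .
\]
The $\phi^l$ may be multiplied by arbitrary constants.
Hence $(\la Z^N_{t_l},\phi^l\ra)_{l\le p}$ converges in distribution to the centred Gaussian vector with covariance \eqref{cov}.

\paragraph*{Tightness}

Fix $\phi\in\cS$.
By \eqref{variance_bound} and Lemma~\ref{lem:coeff}(iii), the integrand in \eqref{weak} satisfies $\E[\la Z^N_s,A_N\phi\ra^2]\le C_\phi$.
By \eqref{Gamma}, the bracket of $M^N(\phi)$ grows at rate at most $C_\phi$.
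We apply the Cauchy-Schwarz inequality to the drift, and Doob's inequality or optional stopping to the martingale.
For all stopping times $\tau\le\tau'\le(\tau+h)\wedge T$, this gives
\begin{equation}\label{aldous}
\E\Big[\sup_{t\le T}\la Z^N_t,\phi\ra^2\Big]\le C_{\phi,T},\qquad
\E\big[\la Z^N_{\tau'}-Z^N_\tau,\phi\ra^2\big]\le C_{\phi,T}\,h .
\end{equation}
By Theorem~\ref{thm:aldous}, $\la Z^N,\phi\ra$ is tight.
By Theorem~\ref{thm:mitoma}, $Z^N$ converges in $D(\R_+,\cS')$ to the centred Gaussian process with covariance \eqref{cov}, that is, to the solution of \eqref{spde}.

\paragraph*{The law of large numbers}

The bounds \eqref{aldous} do not rely on Lemma~\ref{lem:replacement}, so they hold without \eqref{planar}.
As $N\eta_N\to\infty$, the first one shows that $\E[\sup_{t\le T}|\la\rho^N_t-\lambda,\phi_n\ra|]\to0$ for each $n$.
This expectation is at most $2\sup_n\|\phi_n\|$, and \eqref{lln} follows by dominated convergence. \qed

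\section{Derivation of the Wright-Mal\'ecot formula}\label{sec:WM}

\subsection{Proof of Theorem~\ref{thm:WM}}

For $j\ge1$, the function $h_j(k)=\sqrt2\cos(\pi jk)$ has mean $0$ and variance $1$ on $[0,1]$.
For $k,k'\in(0,1)$,
\[
\frac1n\sum_{j=1}^nh_j(k)h_j(k')=\frac1n\sum_{j=1}^n\big(\cos\pi j(k-k')+\cos\pi j(k+k')\big)\longrightarrow\one_{k=k'},
\]
and these averages are bounded by $2$.
The types $0$ and $1$ almost surely carry no mass, since the mean of $\rho^N_t$ is $\lambda$.
As $\la\lambda,fh_j\ra=\la\lambda,gh_j\ra=0$, dominated convergence gives
\begin{equation}\label{wiener}
N\eta_NP^N_t(f,g)=\lim_{n\to\infty}\frac1n\sum_{j=1}^n\E\big[\la Z^N_t,fh_j\ra\la Z^N_t,gh_j\ra\big].
\end{equation}
We have $U^N_s(fh_j)=(U^N_sf)h_j$ and $Q_N(fh_j)=q_N(f)$.
So \eqref{variance}, Lemma~\ref{lem:replacement} and \eqref{contraction} imply that, for all $j$ and $t$ and any $f$,
\[
\Big|\E\big[\la Z^N_t,fh_j\ra^2\big]-\int_0^tq_N(U^N_sf)\,ds\Big|\le\frac{\varepsilon_N}\mu\|f\|^2 .
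\]
We apply this to $f+g$ and $f-g$, and insert the result in \eqref{wiener}.
The supremum in \eqref{WM_uniform} is then at most
\[
C_{f,g}\,\varepsilon_N+\int_0^\infty\big|q_N(U^N_sf,U^N_sg)-q(U_sf,U_sg)\big|\,ds .
\]
By Lemma~\ref{lem:coeff}, the integrand tends to $0$ and is bounded by $C_{f,g}e^{-2\mu s}$.
This proves \eqref{WM_uniform}.

It remains to evaluate $\int_0^\infty q(U_sf,U_sg)ds$.
In the fixed radius case, it equals the right hand side of \eqref{WM} with
\[
\mathcal F(z)=u^2V_R^2\int_0^\infty e^{-2\mu s}(4\pi\sigma^2s)^{-d/2}e^{-z^2/(4\sigma^2s)}\,ds .
\]
The stated expression follows from the formula \cite[p.~146, (29)]{erdelyi}
\[
\int_0^\infty s^{\nu-1}e^{-ps-y/(4s)}ds=2\Big(\frac y{4p}\Big)^{\nu/2}K_\nu(\sqrt{yp}),
\]
with $\nu=1-d/2$, $p=2\mu$ and $y=z^2/\sigma^2$.
In the stable case, $U_sf=e^{-\mu s}G_{us}*f$, so that
\[
\mathcal F(|x-y|)=u^2\int_0^\infty e^{-2\mu s}\iint G_{us}(x-z_1)G_{us}(y-z_2)\frac{C_{d,\alpha}}{|z_1-z_2|^\alpha}\,dz_1\,dz_2\,ds .
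\]
Let $\ell=(u/\mu)^{1/\alpha}$.
By scaling, $G_{ut/\mu}(x)=\ell^{-d}G_t(x/\ell)$.
The substitutions $s=t/\mu$ and $z_i=\ell z_i'$ then give $\mathcal F(z)=u^2\mu^{-1}\ell^{-\alpha}F_{d,\alpha}(z/\ell)=uF_{d,\alpha}(z/\ell)$. \qed

\subsection{Proof of Proposition~\ref{prop:planar}}

Here $d=2$, $\eta_N=1$ and all balls have radius $r_N$.
We use only Lemma~\ref{lem:coeff} and equations \eqref{variance}, \eqref{green} and \eqref{wiener}, which hold without \eqref{planar}.

Fix $j\ge1$, write $h=h_j$, and set
\[
w(t)=\E\Big[\Big(\int h\,d\bar\rho^N_{t,B}\Big)^2\Big]=\frac1N\,\E\big[\la Z^N_t,b_{r_N}h\ra^2\big].
\]
By translation invariance, this does not depend on the centre of $B$.
Since the mean of $\bar\rho^N_{t,B}$ is $dk$, the variance of $h$ under $\bar\rho^N_{t,B}$ has expectation $1-w(t)\ge0$.

Under $\bar\rho_B$, the function $J_B(\rho,fh,\cdot)$ has variance $f_B^2$ times that of $h$, and its mean is
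\[
\int_B\Big(\frac{f_B}{V_{r_N}}-f(y)\Big)\int h(k)\rho(y,dk)\,dy .
\]
If $f$ is smooth, the Cauchy-Schwarz and Poincar\'e inequalities bound the square of this mean by $CV_{r_N}r_N^2\int_B|\nabla f|^2$.
Integrating against $\omega_N$, we find
\begin{equation}\label{malecot}
0\le\E\big[\Gamma_N(\rho^N_t,fh)\big]-(1-w(t))\,q_N(f)\le C\delta_N^2\|\nabla f\|_{L^2}^2,
\end{equation}
where the lower bound holds for every $f$, smooth or not.

Take $p\in(0,1]$ and let $\bar w=\int_0^\infty pe^{-pt}w(t)dt$.
Insert the lower bound of \eqref{malecot} in \eqref{variance}, with $\phi=b_{r_N}h$, and integrate against $pe^{-pt}dt$.
This yields
\[
N\bar w\ge(1-\bar w)\int_0^\infty e^{-ps}q_N(U^N_sb_{r_N})\,ds\ge(1-\bar w)\,c_0\log(1/\delta_N).
\]
The last step uses $p\le1$ and \eqref{green} with $\mu+1/2$ in place of $\mu$, so $c_0>0$ does not depend on $N$, $p$ or $j$.
Hence
\[
1-\bar w\le\pi_N:=\frac N{N+c_0\log(1/\delta_N)} .
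\]

Now let $f$ be a smooth compactly supported probability density, and let $y_N(t)=\E[\la Z^N_t,fh_j\ra^2]$.
Since $\|\nabla U^N_sf\|_{L^2}\le e^{-\mu s}\|\nabla f\|_{L^2}$, the upper bound of \eqref{malecot} gives in the same way
\begin{equation}\label{deficit}
\int_0^\infty pe^{-pt}y_N(t)\,dt\le\pi_N\int_0^\infty q_N(U^N_sf)\,ds+C_f\,\delta_N^2 .
\end{equation}
The right hand side does not depend on $j$.
By \eqref{wiener} and Fatou's lemma, \eqref{deficit} therefore also holds for $y_N(t)=NP^N_t(f,f)$.

By Lemma~\ref{lem:coeff}, the integral on the right tends to $I=\int_0^\infty q(U_sf)ds>0$.
Each of the two assumptions of the proposition implies, for the corresponding choice of $y_N$, that
\[
\liminf_{t\to\infty}\liminf_{N\to\infty}y_N(t)\ge I .
\]
For the first assumption, this follows from \eqref{cov} and the lower semicontinuity of second moments under convergence in distribution.
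For the second, it is \eqref{WM} itself.
Let $N\to\infty$ in \eqref{deficit}, using Fatou's lemma, and then let $p\to0$.
We get $I\le I\liminf_N\pi_N$.
Thus $\pi_N\to1$, which is \eqref{planar}. \qed

\appendix

\section{The limiting equation}\label{app:spde}

We recall the standard reason why \eqref{spde} and \eqref{cov} describe the same process.
Equation \eqref{spde} means that, for $\phi\in\cS$,
\begin{equation}\label{weak_limit}
\la Z_t,\phi\ra=\int_0^t\la Z_s,A\phi\ra\,ds+\la W_t,\phi\ra .
\end{equation}

In the stable case $A\phi$ lies in $E$ but usually not in $\cS$, so the drift needs an interpretation.
By scaling, $a(\xi)-\mu$ and $c(\xi)$ are then multiples of $|\xi|^\alpha$ and $|\xi|^{\alpha-d}$.
Let $\cS_0$ consist of the $\phi\in\cS$ whose Fourier transform is supported in a compact subset of $(\R^d\setminus\{0\})\times[0,1]$.
Since $Q$ is a weighted $L^2$ form in Fourier variables, $\cS_0$ is dense in $E$ for the seminorm $Q^{1/2}$.
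One asks of a solution that $\sup_{t\le T}\E[\la Z_t,\phi\ra^2]\le C_TQ(\phi)$, and defines $\la Z_s,A\phi\ra$ by continuity.

In both cases, the Wiener integrals
\begin{equation}\label{mild_limit}
\la Z_t,\phi\ra=\int_0^t\la dW_s,U_{t-s}\phi\ra
\end{equation}
are centred Gaussian with covariance \eqref{cov}, and their variance is at most $tQ(\phi)$.
They satisfy \eqref{weak_limit}, by the stochastic Fubini theorem and the relation $U_t\phi=\phi+\int_0^tU_sA\phi\,ds$.
Since \eqref{weak_limit} expresses $W$ in terms of $Z$, any process with this law is a solution.

Conversely, let $Z$ be a solution.
The curve $s\mapsto U_{t-s}\phi$ is smooth in $\cS$ for all $\phi\in\cS$ in the fixed radius case, and for all $\phi\in\cS_0$ in the stable case.
Integration by parts in \eqref{weak_limit} gives \eqref{mild_limit} for these $\phi$.
In the stable case it extends to all $\phi$ by density.
This proves uniqueness.

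\section{The criteria of Aldous and Mitoma}

\begin{theorem}[Aldous \cite{aldous}; see {\cite[Theorem~VI.4.5]{JS}}]\label{thm:aldous}
Let $X^N$ be real-valued, adapted, c\`adl\`ag processes.
Suppose that, for every $T>0$, the variables $\sup_{t\le T}|X^N_t|$ are tight and that, for every $\epsilon>0$,
\[
\lim_{h\downarrow0}\ \limsup_{N\to\infty}\ \sup\ \mathbb P\big(|X^N_{\tau'}-X^N_\tau|>\epsilon\big)=0,
\]
the supremum being over stopping times $\tau\le\tau'\le(\tau+h)\wedge T$.
Then $(X^N)$ is tight in $D(\R_+,\R)$.
\end{theorem}

\begin{theorem}[Mitoma \cite{mitoma}; see {\cite[Theorem~6.15]{walsh}}, and \cite{FM} for the half-line]\label{thm:mitoma}
Let $X^N$ be processes with paths in $D(\R_+,\cS')$.
Suppose that $\la X^N,\phi\ra$ is tight in $D(\R_+,\R)$ for every $\phi\in\cS$, and that all the vectors $(\la X^N_{t_1},\phi^1\ra,\dots,\la X^N_{t_p},\phi^p\ra)$ converge in distribution.
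Then $X^N$ converges in distribution in $D(\R_+,\cS')$.
\end{theorem}

When the limiting laws of these vectors depend continuously on $t_1,\dots,t_p$, as they do in \eqref{cov}, right-continuity shows that they are the finite-dimensional distributions of the limit process.

\end{document}
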